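\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\BB{\mathbb{B}}
\def\RR{\mathbb{R}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\B{\mathcal{B}}
\def\mX{\mathfrak{X}}
\def\mY{\mathfrak{Y}}
\def\DP{\mathrm{DP}}
\def\BL{\mathrm{BL}}
\def\Ga{\mathrm{Ga}}
\def\var{\operatorname{var}}
\let\weak=\rightsquigarrow

\title{A short proof of the Bernstein-von Mises theorem\\ for the extended gamma prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In sensitivity analysis for missing outcomes, a Dirichlet process prior on the full data distribution induces a normalised extended gamma prior on the distribution of the observed outcomes. Eggen, van der Pas and van der Vaart proved a functional Bernstein-von Mises theorem for this prior. We give a one-page proof, which couples the posterior with the Bayesian bootstrap through an exact distributional identity. The resulting error bound does not involve the rate function of the prior. The theorem therefore holds uniformly over all rate functions, without moment conditions on them. We also deduce the Bernstein-von Mises theorem for the mean outcome in the missing data model, both for the cut posterior and for the full posterior.
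\end{abstract}

\section{Introduction}
When the chance of observing an outcome depends on its value, the observed outcomes form a biased sample. A Bayesian analysis may place a Dirichlet process prior on the outcome distribution and describe the bias by a sensitivity function. Conjugacy is then lost, and the frequentist validity of credible sets requires proof.

This approach was taken by \citet{SDR}, who conjectured a Bernstein-von Mises theorem for the mean outcome. \citet{EPV}, henceforth EPV, observed that the induced prior on the law of an observed outcome is a normalised extended gamma process. This is the random probability measure
\[
dP^b\propto \frac1b\,dU,
\]
for a gamma process $U$ with base measure $a$ and a positive rate function $b$. Their main result (Theorem~8.1) states that, given a sample from $P_0$ with empirical measure $\PP_n$, the posterior of $\sqrt n(P^b-\PP_n)$ tends to a Brownian bridge indexed by a Donsker class. They assume that $b$ is bounded away from zero and that the envelope $F$ of the class satisfies $aF<\infty$ and $P_0b^s+P_0F^r<\infty$, with $1/s+1/r<1/2$. Their convergence is uniform over families of functions $b$ that obey a growth condition and a uniform law of large numbers. Their proof, the only one we know, rests on the mixture representation of \citet{JLP} and four lemmas.

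In this paper we derive the theorem from a single identity. If $U$ is drawn from its posterior and $\gamma$ is an independent $\Ga(n,1)$ variable, then
\begin{equation}\label{eq:intro}
U+\gamma P^b\quad\text{is a gamma process with base measure } a+n\PP_n,
\end{equation}
whatever the function $b$. The part of this gamma process that sits on the observations is, after normalisation, the Bayesian bootstrap. The other part and the measure $U$ both have expected mass $a(\mX)$, whereas $\gamma$ is of order $n$. Hence the posterior and the Bayesian bootstrap are close. The argument needs only $aF<\infty$ and $P_0F^2<\infty$, and is uniform over every $b$ for which the prior exists.

The tools behind \eqref{eq:intro} are classical. The extended gamma process is due to \citet{DL}, and its size-biasing and tilting formulas can be found in \citet{LW}; for the latter see also \citet{TVY}. For constant $b$, the identity amounts to the description of the posterior of a gamma process by \citet{James03,James05}, who used the same formulas. For general $b$ it can also be read off from the representation of \citet{JLP}, whose latent variable is $\gamma/U(1/b)$. Our contribution is to put the posterior in the form \eqref{eq:intro}, in which $b$ does not affect the law of the sum, and to use this as a coupling. Approximation of a posterior by the Bayesian bootstrap goes back to the Dirichlet case and is also the strategy of EPV. Related work includes \citet{Lo93} on weighted sampling, \citet{ZH} on consistency for extended gamma priors, and \citet{CL} on transport distances between posterior random measures.

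Section~\ref{sec:model} recalls the missing data model and Section~\ref{sec:etaP} gives the consequences of the main theorem for this model. Section~\ref{sec:disc} compares our argument with that of EPV. The main theorem and its complete proof are in Section~\ref{sec:main}, which can be read on its own.

\subsection{Notation}
For a measure $\mu$ we write $\mu f=\int f\,d\mu$, we write $|\mu|$ for its total mass, and $f\cdot\mu$ for the measure with density $f$ relative to $\mu$. The Dirichlet process with base measure $\alpha$ is $\DP(\alpha)$. The space $\ell^\infty(\F)$ carries the norm $\|z\|_\F=\sup_{f\in\F}|z(f)|$, and $\BL_1$ is the set of $1$-Lipschitz functions from this space to $[-1,1]$. The $P$-Brownian bridge is $\BB_P$. With $X^{(n)}=(X_1,\dots,X_n)$, the statement $Z_n\mid X^{(n)}\weak Z$ means that $\sup_{h\in\BL_1}|\E(h(Z_n)\mid X^{(n)})-\E h(Z)|\to0$. Where measurability may fail, expectations and almost sure convergence are meant in the outer sense of \citet{VW}.

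\section{Model specification}\label{sec:model}
An outcome $Y\sim P$ takes values in a Polish space $\mY$. For a fixed measurable sensitivity function $q:\mY\to\RR$ and a parameter $\eta\in\RR$, it is recorded with conditional probability $1/b_\eta(Y)$, where
\[
b_\eta=1+e^{\eta+q}.
\]
The observation $X$ equals $Y$ if the outcome is recorded, and equals a symbol $\ast$ otherwise. The probability $p$ of recording and the law $P_1$ of a recorded outcome are given by $p=P(1/b_\eta)$ and $dP=p\,b_\eta\,dP_1$. It follows that
\begin{equation}\label{eq:eta}
P_1b_\eta=\frac1p,\qquad\text{equivalently}\qquad \eta=\log\frac{1-p}{p\,P_1e^q}.
\end{equation}
The parameter of interest is, for a measurable function $g$,
\[
Pg=pP_1g+(1-p)\frac{P_1(ge^q)}{P_1e^q}=:\kappa(p,P_1).
\]
Let $a$ be a finite, nonzero, atomless measure on $\mY$. If $P\sim\DP(a)$, then for fixed $\eta$ the measure $P_1$ is the normalised extended gamma process with rate function $b_\eta$.

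For the asymptotics, let $X_1,X_2,\dots$ be i.i.d.\ from $H_0=(1-p_0)\delta_\ast+p_0P_{1,0}$, with $0<p_0<1$. Write $N_n$ for the number of recorded outcomes among the first $n$, and $\PP_{1,n}$ for their empirical measure. We assume that $G=|g|+e^q+|g|e^q$ satisfies $aG<\infty$ and $P_{1,0}G^2<\infty$. Let $\eta_0$ be the value of \eqref{eq:eta} at $(p_0,P_{1,0})$, and put $\mu_0=P_{1,0}(ge^q)/P_{1,0}e^q$ and
\[
\sigma^2=p_0(1-p_0)(P_{1,0}g-\mu_0)^2+p_0\var_{P_{1,0}}\bigl(g+e^{\eta_0+q}(g-\mu_0)\bigr).
\]
This is the efficient variance found by EPV.

\section{Prior on $\eta$, $P$}\label{sec:etaP}
Theorems~4.1 and~4.2 of EPV concern a cut posterior. The parameter $p$ is inferred from $N_n$ alone, so that it obeys the binomial Bernstein-von Mises theorem, and $P_1$ is drawn from the extended gamma posterior with $b=b_\eta$. The next theorem covers this construction, with no bounds on $\eta$ or $q$ in the step for $P_1$.

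\begin{theorem}[Bernstein-von Mises, cut posterior]\label{thm:cut}
Suppose that the law of $(p,P_1)$ given $X^{(n)}$ has the following properties.
\begin{itemize}
\item[(i)] $\sqrt n(p-N_n/n)\mid X^{(n)}\weak Z_0\sim N\bigl(0,p_0(1-p_0)\bigr)$, almost surely.
\item[(ii)] Given $p$ and a possibly random rate function $b$, the measure $P_1$ follows the posterior of Section~\ref{sec:main} based on the $N_n$ recorded outcomes.
\end{itemize}
Let $\F$ be a $P_{1,0}$-Donsker class with a measurable envelope $F$ such that $aF+P_{1,0}F^2<\infty$. Then, $H_0^\infty$-almost surely,
\begin{align}
\sqrt n\,(p-N_n/n,\ P_1-\PP_{1,n})\mid X^{(n)}&\weak \bigl(Z_0,\ \BB_{P_{1,0}}/\sqrt{p_0}\bigr)\quad\text{in }\RR\times\ell^\infty(\F),\label{eq:joint}\\
\sqrt n\,\bigl(\kappa(p,P_1)-\kappa(N_n/n,\PP_{1,n})\bigr)\mid X^{(n)}&\weak N(0,\sigma^2),\label{eq:kappa}
\end{align}
where $Z_0$ and $\BB_{P_{1,0}}$ are independent.
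\end{theorem}

\begin{proof}
The recorded outcomes are i.i.d.\ from $P_{1,0}$, and $N_n/n\to p_0$ almost surely. Carry out the coupling in the proof of Theorem~\ref{thm:main} conditionally on $(p,b)$. It produces a Bayesian bootstrap measure whose law is free of $(p,b)$, and which is therefore independent of $p$. By \eqref{eq:bound} this measure may be substituted for $P_1$, so \eqref{eq:joint} follows from (i) and \eqref{eq:BB}.

For \eqref{eq:kappa}, take $\F=\{g,e^q,ge^q\}$. The parameter $\kappa$ is a smooth function of $(p,P_1g,P_1e^q,P_1(ge^q))$, and the centring vector converges by the strong law. The delta method gives the limit
\[
(P_{1,0}g-\mu_0)Z_0+\sqrt{p_0}\,\BB_{P_{1,0}}\bigl(g+e^{\eta_0+q}(g-\mu_0)\bigr),
\]
which has variance $\sigma^2$.
\end{proof}

\begin{remark}
Theorem~4.1 of EPV is worded as a statement conditional on $(\eta,q,p)$ as well as the data. This cannot be taken literally. By \eqref{eq:eta} these variables fix $P_1e^q$, while $\BB_{P_{1,0}}e^q$ is nondegenerate unless $q$ is constant $P_{1,0}$-almost surely. Their proof treats $P_1$ as in (ii), and we have adopted that reading.
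\end{remark}

In their Remark~4.2, EPV conjecture that the cut makes no asymptotic difference. The following result shows that the limits indeed hold for the actual posterior, with $\eta$ integrated out.

\begin{theorem}[Bernstein-von Mises, full posterior]\label{thm:full}
Let $P\sim\DP(a)$ be a priori independent of $\eta$. Suppose that $\eta$ has a density $\pi$ that is positive and continuous at $\eta_0$, and that $\pi(\eta)(1+e^\eta)^{|a|}$ is bounded. Then, $H_0^\infty$-almost surely, the total variation distance between the posterior of $(p,P_1)$ and
\[
Q_n=\mathrm{Beta}(N_n+|a|,\,n-N_n)\times\DP(a+N_n\PP_{1,n})
\]
tends to zero. In particular, the posterior satisfies \eqref{eq:joint} and \eqref{eq:kappa}.
\end{theorem}

\begin{proof}
Take $n$ so large that $0<N_n<n$, and put $\alpha=a+N_n\PP_{1,n}$. A recorded outcome $x$ contributes $P(dx)/b_\eta(x)$ to the likelihood and a missing one contributes $1-p$. By conjugacy of the Dirichlet process \citep{Ferguson}, the posterior of $(\eta,P)$ is proportional to
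\[
\pi(\eta)\,e^{-N_n\PP_{1,n}\log b_\eta}\,(1-p)^{n-N_n}\,d\eta\ \DP(\alpha)(dP).
\]
By Lemma~\ref{lem:qi} and \eqref{eq:eta}, the posterior of $(\eta,P_1)$ is then proportional to
\[
k(\eta)\,p^{N_n+|a|}(1-p)^{n-N_n}\,d\eta\ \DP(\alpha)(dP_1),\qquad k(\eta):=\pi(\eta)\,e^{a\log b_\eta}.
\]
For fixed $P_1$, relation \eqref{eq:eta} is a bijection between $p\in(0,1)$ and $\eta\in\RR$, with $|d\eta/dp|=1/(p(1-p))$. So the posterior of $(p,P_1)$ has density $k(\eta)/Q_nk(\eta)$ relative to $Q_n$, where $\eta$ is the function \eqref{eq:eta} of $(p,P_1)$.

The function $k$ is bounded, because $b_\eta\le(1+e^\eta)(1+e^q)$ and $ae^q<\infty$. It is positive and continuous at $\eta_0$, because $|\partial_\eta\log b_\eta|\le1$. The law $Q_n$ satisfies (i), by asymptotic normality of the beta distribution, and (ii) with $b=1$. Theorem~\ref{thm:cut} thus applies to $Q_n$, and shows that $\eta\to\eta_0$ in $Q_n$-probability. By bounded convergence, the density tends to $1$ in $L_1(Q_n)$.
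\end{proof}

\section{Discussion}\label{sec:disc}
EPV write the posterior as a mixture over a latent variable and show that this variable exceeds a multiple of $n/\log n$ with high probability. They then bound the posterior mass away from the observations by an integral formula, and compare exponential weights of unequal rates with i.i.d.\ weights. The last step produces an error of the order $\max_iF(X_i)\max_ib(X_i)\log n/\sqrt n$, which is the origin of their joint moment condition.

The identity \eqref{eq:intro} replaces these three estimates by the observation that $\E|U|=|a|$. It does not matter how the rate function distributes the discrepancy over the observations, since the expected total discrepancy is known exactly. Both proofs finish with the same limit theorem for the Bayesian bootstrap, which involves neither $a$ nor $b$.

The method is tied to the gamma process through the tilting formula \eqref{eq:tilt}. Some such restriction is unavoidable, as normalised generalised gamma priors are in general inconsistent at continuous distributions \citep{ZH}.

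\section{Extended gamma posterior}\label{sec:main}
For a finite Borel measure $\alpha$ on a Polish space $\mX$, let $\G_\alpha$ be the law of the gamma process with base measure $\alpha$. Under $\G_\alpha$ the masses $U(A)$ of disjoint sets are independent $\Ga(\alpha(A),1)$ variables. The law is characterised by its Laplace functional,
\begin{equation}\label{eq:laplace}
\int e^{-Uf}\,d\G_\alpha(U)=e^{-\alpha\log(1+f)},\qquad f\ge0.
\end{equation}
We use two standard consequences \citep{LW}. For measurable $\phi\ge0$, and $f\ge0$ with $\alpha\log(1+f)<\infty$,
\begin{align}
U(dx)\,\G_\alpha(dU)&=\G_{\alpha+\delta_x}(dU)\,\alpha(dx),\label{eq:palm}\\
\int e^{-Uf}\,\phi\bigl((1+f)\cdot U\bigr)\,d\G_\alpha(U)&=e^{-\alpha\log(1+f)}\int\phi\,d\G_\alpha.\label{eq:tilt}
\end{align}
The first follows by replacing $f$ by $f+t1_A$ in \eqref{eq:laplace} and differentiating at $t=0$. For the second it suffices to take $\phi(U)=e^{-Ug}$, and then it follows from $1+f+(1+f)g=(1+f)(1+g)$.

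Fix a finite, nonzero, atomless measure $a$ on $\mX$. Let $\B$ be the set of measurable functions $b:\mX\to(0,\infty)$ with $a\log(1+1/b)<\infty$. By \eqref{eq:laplace} these are exactly the functions for which $U(1/b)$ is finite under $\G_a$, and they include every $b$ that is bounded away from zero. For $U\sim\G_a$, the measure $(1/b)\cdot U$ is completely random with intensity $s^{-1}e^{-sb(x)}\,ds\,da(x)$. Its normalisation
\[
P^bf=\frac{U(f/b)}{U(1/b)}
\]
is the extended gamma prior. Let $X_1,\dots,X_n$ be i.i.d.\ from $P^b$ given $U$, and put $a_n=a+n\PP_n$.

The joint law of $U$ and the observations is $U(1/b)^{-n}\prod_i\bigl(U(dx_i)/b(x_i)\bigr)\,\G_a(dU)$. Applying \eqref{eq:palm} $n$ times shows that the posterior of $U$ is
\begin{equation}\label{eq:post}
d\Pi_n(U)=\frac1{C_n}\,U(1/b)^{-n}\,d\G_{a_n}(U).
\end{equation}
The norming constant $C_n$ is finite for every set of observations. Indeed, $U(1/b)\ge U\{b\le K\}/K$, and for large $K$ the variable $U\{b\le K\}$ has, under $\G_{a_n}$, a gamma distribution with shape larger than $n$. Remark~\ref{rem:version} checks that \eqref{eq:post} is the version of the posterior used by EPV.

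The one limit theorem that we cite concerns the Bayesian bootstrap $\PP_n^*=\sum_i\xi_i\delta_{X_i}/\sum_i\xi_i$, where the $\xi_i$ are i.i.d.\ standard exponential variables independent of the data. If $X_1,X_2,\dots$ are i.i.d.\ from $P_0$ and $\F$ is a $P_0$-Donsker class with a measurable envelope $F$ such that $P_0F^2<\infty$, then
\begin{equation}\label{eq:BB}
\sqrt n(\PP_n^*-\PP_n)\mid X^{(n)}\weak\BB_{P_0}\quad\text{in }\ell^\infty(\F),\qquad P_0^\infty\text{-a.s.}
\end{equation}
See \citet{PW}, or \citet[Theorems~2.9.7 and~3.6.13]{VW}.

\begin{theorem}[Bernstein-von Mises, uniformly in the rate function]\label{thm:main}
Let $\F$ be a $P_0$-Donsker class with a measurable envelope $F$ such that $aF<\infty$ and $P_0F^2<\infty$. Then, for $P_0^\infty$-almost every sequence $X_1,X_2,\dots$,
\[
\sup_{b\in\B}\ \sup_{h\in\BL_1}\Bigl|\E\Bigl(h\bigl(\sqrt n(P^b-\PP_n)\bigr)\Bigm| X^{(n)}\Bigr)-\E h(\BB_{P_0})\Bigr|\to0.
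\]
\end{theorem}

\begin{proof}
Fix $b\in\B$ and the observations, so that all expectations are conditional on $X^{(n)}$. Let $U\sim\Pi_n$, let $\gamma\sim\Ga(n,1)$ be independent of $U$, and put $V=U+\gamma P^b$. For bounded measurable $f\ge0$ we have $U(1/b)(1+P^bf)=U\bigl((1+f)/b\bigr)$. Integrating out $\gamma$ and inserting \eqref{eq:post} gives
\[
\E e^{-Vf}=\E\frac{e^{-Uf}}{(1+P^bf)^n}
=\frac1{C_n}\int \frac{e^{-Uf}}{U\bigl((1+f)/b\bigr)^{n}}\,d\G_{a_n}(U)=e^{-a_n\log(1+f)}.
\]
The last step is \eqref{eq:tilt} with $\phi(U)=U(1/b)^{-n}$, whose integral is $C_n$. Thus
\begin{equation}\label{eq:key}
V=U+\gamma P^b\sim\G_{a_n},\qquad\text{and hence}\qquad \E|U|=\E|V|-\E\gamma=|a|.
\end{equation}

Let $V_1$ be the restriction of $V$ to $S=\{X_1,\dots,X_n\}$, and let $V_0=V-V_1$. Since $a(S)=0$, we have $V_0\sim\G_a$, while $V_1\sim\G_{n\PP_n}$ is distributed as $\sum_i\xi_i\delta_{X_i}$. We may therefore take $\PP_n^*=V_1/|V_1|$. From $\gamma P^b=V_1+V_0-U$ and $\gamma=|V_1|+|V_0|-|U|$ we obtain
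\[
\gamma\,(P^b-\PP_n^*)=(V_0-U)-\bigl(|V_0|-|U|\bigr)\PP_n^*.
\]
Off $S$, the measure $V_0-U$ lies between $0$ and $V_0$, because $0\le U\le V$. On $S$ it equals $-U$, and there $F\le M_n:=\max_{i\le n}F(X_i)$. Consequently
\[
\gamma\,\|P^b-\PP_n^*\|_\F\le T_n:=V_0F+M_n\bigl(|V_0|+2|U|\bigr),\qquad \E T_n=aF+3|a|M_n.
\]
For $h\in\BL_1$, the values of $h$ at $\sqrt n(P^b-\PP_n)$ and $\sqrt n(\PP_n^*-\PP_n)$ thus differ by at most $2\cdot1_{\{\gamma<n/2\}}+2T_n/\sqrt n$. As $\Pr(\gamma<n/2)\le4/n$ by Chebyshev's inequality,
\begin{equation}\label{eq:bound}
\E\sup_{h\in\BL_1}\Bigl|h\bigl(\sqrt n(P^b-\PP_n)\bigr)-h\bigl(\sqrt n(\PP_n^*-\PP_n)\bigr)\Bigr|
\le\frac8n+\frac{2aF+6|a|M_n}{\sqrt n}.
\end{equation}

Neither the right side nor the law of $\PP_n^*$ depends on $b$. For every $\epsilon>0$ we have $\sum_iP_0(F^2>\epsilon i)\le P_0F^2/\epsilon<\infty$, so $M_n/\sqrt n\to0$ almost surely, by the Borel-Cantelli lemma. The theorem now follows from \eqref{eq:BB}.
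\end{proof}

The hypotheses of Theorem~8.1 of EPV force $r>2$ and $b\in\B$. Theorem~\ref{thm:main} therefore contains that theorem, including its two uniformity statements, almost sure and in probability. The identity \eqref{eq:key} also gives their Theorem~8.2, with an explicit constant.

\begin{theorem}[Posterior mean]
For every $b\in\B$, all observations and every Borel set $A$,
\[
\bigl|\E\bigl(P^b(A)\mid X^{(n)}\bigr)-\PP_n(A)\bigr|\le |a|/n.
\]
\end{theorem}

\begin{proof}
Taking expectations in \eqref{eq:key} gives $n\bigl(\E P^b(A)-\PP_n(A)\bigr)=a(A)-\E U(A)$. Both terms on the right lie in $[0,|a|]$.
\end{proof}

\begin{remark}\label{rem:version}
A posterior is determined only up to null sets of the Bayesian marginal law, and these need not be null under $P_0^n$. To identify our version, insert $U(1/b)^{-n}\propto\int_0^\infty\lambda^{n-1}e^{-\lambda U(1/b)}\,d\lambda$ in \eqref{eq:post} and apply \eqref{eq:tilt} with $f=\lambda/b$. This shows that $(1/b)\cdot U$ is a mixture over $\lambda$ of the measures $(\lambda+b)^{-1}\cdot W$, where $W\sim\G_{a_n}$, with mixing density proportional to
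\[
\lambda^{n-1}e^{-a\log(1+\lambda/b)}\prod_{i=1}^n\frac1{\lambda+b(X_i)}.
\]
For every set of observations, this is the posterior in formulas (8.1)--(8.3) of EPV. The representation plays no role in the proof above.
\end{remark}

The final lemma is needed only for Theorem~\ref{thm:full}. It is the known quasi-invariance of the Dirichlet process \citep{TVY,Handa}, which we prove for completeness.

\begin{lemma}[Reweighted Dirichlet process]\label{lem:qi}
Let $\alpha$ be a finite, nonzero measure and let $b:\mX\to[1,\infty)$ be measurable with $\alpha\log b<\infty$. If $P\sim\DP(\alpha)$, then the law of $P_1=(1/b)\cdot P/P(1/b)$ has density $Q\mapsto e^{\alpha\log b}(Qb)^{-|\alpha|}$ relative to $\DP(\alpha)$.
\end{lemma}

\begin{proof}
For measurable $\psi\ge0$, apply \eqref{eq:tilt} with $f=b-1$ and $\phi(U)=\psi\bigl((1/b)\cdot U/U(1/b)\bigr)$. The right side is $e^{-\alpha\log b}\,\E\psi(P_1)$. Under $\G_\alpha$ we have $U=|U|\,Q$, for independent $|U|\sim\Ga(|\alpha|,1)$ and $Q\sim\DP(\alpha)$. So the left side is $\E\bigl[\psi(Q)e^{-|U|(Qb-1)}\bigr]=\E\bigl[\psi(Q)(Qb)^{-|\alpha|}\bigr]$.
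\end{proof}

\end{document}
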